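\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ii}{\mathfrak{i}}
\renewcommand{\l}{\mathfrak{l}}
\renewcommand{\t}{\mathfrak{t}}
\renewcommand{\k}{\Bbbk}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rsc}{\mathrm{sc}}
\newcommand{\rad}{\mathrm{ad}}
\newcommand{\ov}{\overline}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\title[The Jacobson--Morozov theorem in even characteristic]{On existence and uniqueness in the Jacobson--Morozov theorem in even characteristic}
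\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a connected reductive group over an arbitrary field of characteristic $2$. We prove that an element $x$ of $\g=\Lie(G)$, nilpotent or not, extends to a triple with $[x,f]=h$, $[h,x]=x$ and $[h,f]=f$ if and only if $x\in(\ad x)^2\g$, and we translate this into a condition on root subsystems. For $G$ simple over an algebraically closed field we also settle the question of uniqueness. The triples through $x\neq0$ form no, one or infinitely many orbits under the centraliser of $x$, and we determine when each occurs. Finally, we find the largest closed $G$-stable subvariety of the nilpotent cone on which Kostant's theorem holds.
\end{abstract}
\maketitle

\section{Introduction}
In a complex semisimple Lie algebra, each nilpotent element $e$ belongs to an $\sl_2$-triple by the Jacobson--Morozov theorem \cite{Jac51}, and by a theorem of Kostant \cite{Kos59} this triple is unique up to the action of the centraliser of $e$. Both statements are now well understood over algebraically closed fields of odd characteristic. Stewart and Thomas \cite{ST18} determined when each of them holds. Goodwin, Pengelly, Stewart and Thomas \cite{GPST}, completing work begun in \cite{GP}, found the largest closed stable subvariety of the nilpotent cone on which uniqueness survives.

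In characteristic $2$ the algebra $\sl_2$ is nilpotent, and its place as the simple Lie algebra of dimension $3$ is taken by the algebra $\s$ with basis $e,h,f$ and relations
\[\tag{$\star$}[e,f]=h,\qquad [h,e]=e,\qquad [h,f]=f.\]
We call a solution $(e,h,f)$ of $(\star)$ in a Lie algebra an \emph{$\s$-triple through $e$}, or just a \emph{triple}. For a simple algebraic group $G$ over an algebraically closed field, Stewart and Thomas \cite[Theorem~4.1]{ST24} listed the nilpotent elements of $\g=\Lie(G)$ which extend to a triple. They used explicit representatives in the classical types and a computer in the exceptional types. They did not consider uniqueness.

We strengthen their theorem in two ways. The first concerns existence. An element $x$ which extends to a triple clearly satisfies
\[\tag{$*$}x\in(\ad x)^2\g.\]
Theorem~\ref{thm:exist} says that this linear condition is sufficient, for \emph{every} element $x$, \emph{every} connected reductive group and \emph{every} field of characteristic $2$. In particular, a triple through $x$ exists over the ground field as soon as one exists over some extension. For nilpotent elements of exceptional Lie algebras over algebraically closed fields, the sufficiency of $(*)$ was an outcome of the calculations in \cite[\S7]{ST24}. It fails for general Lie algebras (Remark~\ref{rem:counter}). Theorem~\ref{thm:crit} then replaces the lists of orbits by one criterion on root subsystems, valid for all elements.

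The second concerns uniqueness, for $G$ simple over an algebraically closed field. Theorem~\ref{thm:unique} shows that Kostant's theorem holds for $x\ne0$ in exactly four situations: $x$ is regular nilpotent in a Levi subalgebra of type $aA_2$ in $A_{3a-1}$ or in $C_{3a}$, of type $\tilde A_2$ in $F_4$, or of type $2A_2$ in $E_6$. Any other $x\neq0$ which extends to a triple does so in infinitely many non-conjugate ways. Theorem~\ref{thm:monog} supplies the case $p=2$ excluded from \cite{GPST}: there is a largest closed stable subvariety $\V$ of the nilpotent cone on which uniqueness holds. For $\SL_n$ it is $\{x\mid x^3=0\}$. In general $A_3$ takes over the role played by $A_{p-1}$ in \cite{GPST}.

The main tool is the identity
\[B(y,w)^2=Q([y,w])+B(y^{[2]},w^{[2]})\]
for a suitable invariant quadratic form $Q$ with polar form $B$. It lets us adapt the classical Killing form argument, and in simply laced types it gives a proof of existence which uses nothing about nilpotent orbits except that there are finitely many. We make no machine calculations. For existence in type $F_4$, and for uniqueness in the exceptional types, we quote the representatives of Korhonen, Stewart and Thomas \cite{KST}, whose work does involve a computer. We do not revisit the results of \cite{ST24} on $\sl_2$- and $\mathfrak{pgl}_2$-subalgebras.

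\section{Preliminaries and notation}
\subsection{Groups and Lie algebras}
Let $K$ be a field of characteristic $2$ with algebraic closure $\k$, and let $G$ be a connected reductive $K$-group. We take $K=\k$ except where $K$ is mentioned. Fix a maximal torus $T$ with Lie algebra $\t$ and root system $\Phi$, labelled as in Bourbaki. The root vectors $e_\alpha$ come from a Chevalley basis, and $h_\alpha=[e_\alpha,e_{-\alpha}]$. We abbreviate $h_{\alpha_i}$ to $h_i$. In types $B_n$ and $F_4$, if $\alpha+\beta\in\Phi$ then $[e_\alpha,e_\beta]=e_{\alpha+\beta}$, unless $\alpha,\beta$ are short and $\alpha+\beta$ is long, when the bracket is zero. We write $\g_x$ for the centraliser of $x$ in $\g$.

Let $G_\rsc$ be the simply connected cover of the derived subgroup and $G_\rad$ the adjoint group. The maps $\g_\rsc\to\g\to\g_\rad$ have central kernels, and the image of the first contains $[\g,\g]$. They induce homeomorphisms of the nilpotent cones, which we use to identify these with a single cone $\N$. The kernel $\z$ of $\g_\rsc\to\g_\rad$ consists of semisimple elements fixed by $G$. There are finitely many nilpotent orbits \cite{HS85,LS12}, so each is stable under non-zero scalars \cite[2.10]{Jan04}. We often use the following observation.
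\begin{equation}\label{eq:degen}
\parbox{0.85\textwidth}{If $x$ is a combination, with non-zero coefficients, of root vectors for linearly independent roots, then $\ov{T\cdot x}$ is the span of those root vectors.}
\end{equation}

\subsection{Triples}
A non-zero triple spans a copy of $\s$, which we call an \emph{overalgebra} of its first member. The $\ad$-nilpotent elements of $\s$ form the plane $\langle e,f\rangle$; see \cite[Lemma~4.2]{ST24}. It follows that all triples spanning $\s$ have the same middle member $h$, and that those through $e$ are the $(e,h,f+te)$ with $t\in\k$. It also follows that the overalgebras of a nilpotent element are all the copies of $\s$ containing it.

\begin{lemma}\label{l:ids}
Let $x,f$ lie in a Lie algebra over $K$. Put $D=\ad x$ and $h=Df$, and suppose $D^2f=x$. Then:
\begin{enumerate}
\item $D[h,f]=h$;
\item if $Dv=0$ then $[h,v]=D[f,v]$;
\item if $D^2v=0$ then $Dv=D^2[f,v]$;
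\item if $y=Dv$ and $Dy=0$ then $y=D([h,v]+[f,y])$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $D$ and $D^2$ are derivations, which gives (i)--(iii). For (iv), add $D[h,v]=y+[h,y]$ to the instance $D[f,y]=[h,y]$ of (ii).
\end{proof}

\begin{lemma}\label{l:isog}\leavevmode
\begin{enumerate}
\item Over $K$, if $x\in\g$ satisfies $(*)$, then so does some preimage of $x$ in $\g_\rsc$.
\item If $z\in\z$, $e\in\g_\rsc$ is nilpotent and $z+e$ satisfies $(*)$, then $e$ satisfies $(*)$.
\item The map $\g_\rsc\to\g$ is injective on the set of triples and on the set of their spans.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $x=(\ad x)^2f$. By Lemma~\ref{l:ids}(i) we may take $f\in[\g,\g]$. Choose preimages $x_1,f_1$ of $x,f$. Then $(\ad x_1)^2f_1$ differs from $x_1$ by a central element, so it is a preimage as required.

(ii) Choose $g\in G$ with $g\cdot e=te$, where $t\ne0,1$. Then $g$ preserves $\im(\ad e)^2$, which therefore contains both $z+e$ and $z+te$.

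(iii) Each member of a triple is the bracket of two members, and a bracket depends only on classes modulo the centre. Similarly, $\s=[\s+\z,\s+\z]$.
\end{proof}

\subsection{Strongly distinguished elements}
Call $x\in\g$ \emph{strongly distinguished} if, over $\k$, the centraliser in $\g_\rad$ of the image of $x$ consists of nilpotent elements. That image is then itself nilpotent.

By a \emph{closed subsystem subgroup} we mean a connected reductive subgroup $L$ of maximal rank whose root system $\Psi$ is closed in $\Phi$. Over $\k$, the root spaces for $\Phi\setminus\Psi$ span an $\l$-stable complement to $\l=\Lie(L)$. So an element of $\l$ satisfies $(*)$ in $\l$ if and only if it does in $\g$.

\begin{lemma}\label{l:reduce}
Over $K$, every $x\in\g$ is strongly distinguished in the Lie algebra of some closed subsystem subgroup $L$ defined over $K$. We may arrange that a root of $G$ lies in $\Psi$ whenever some odd multiple of it lies in $\Z\Psi$.
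\end{lemma}
\begin{proof}
Consider the centraliser of the image of $x$ in $\g_\rad$. If all its $K$-points are nilpotent then, by Engel's theorem, $x$ is strongly distinguished. Otherwise a suitable $[2]$-power of one of them is a semisimple element $s\ne0$. This generates the Lie algebra of a height one subgroup scheme $S\subseteq G_\rad$ of multiplicative type. By \cite[A.8.10, A.8.12]{CGP}, $L_1=(G^S)^\circ$ is a reductive $K$-group whose Lie algebra is the kernel of $s$ on $\g$. Over $\k$ we may assume that $s$ lies in the Lie algebra of the image of $T$. Then $L_1$ has root system $\{\alpha\mid \mathrm d\alpha(s)=0\}\neq\Phi$, which has the stated property. As $s\cdot x$ maps to zero in $\g_\rad$, it is killed by $s$. Hence $s\cdot x=0$ by semisimplicity, that is, $x\in\Lie(L_1)$. Now use induction on $|\Phi|$.
\end{proof}

\subsection{Nilpotent orbits}\label{ss:orbits}
For exceptional $G$, a nilpotent element is \emph{eminent} if it lies in no proper subsystem subalgebra; here non-closed subsystems, such as $C_4$ in $F_4$, are allowed. By \cite[Theorem~1.1]{KST}, each eminent element is conjugate to a representative in \cite[Table~2]{KST}, and these are supported on linearly independent roots. (Thomas \cite[\S4]{Tho26} has shown that two of the entries for $E_8$ are not eminent. This does not affect the implication we use.) In $G_2$ only the regular orbit occurs. In $F_4$ there are the regular orbit and
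\begin{gather*}
F_4(a_2):\ e_{0001}+e_{0011}+e_{1100}+e_{0120},\qquad (C_3)_2:\ e_{0001}+e_{1110}+e_{0120}+e_{1222},\\
(\tilde A_2A_1)_2:\ e_{0111}+e_{1121}+e_{0122}+e_{1220}.
\end{gather*}
For each entry in $E_6$ and $E_8$, Table~\ref{t:chains} gives four roots in its support which form a base of type $A_4$.

\begin{table}[ht]
\begin{tabular}{ll|ll|ll}
$E_6$, $E_8$&$1,3,4,5$&$E_8(a_2)$&$1,3,45,67$&$(D_7)_2$&$567,234,1,345$\\
$E_6(a_1)$&$1,3,24,5$&$E_8(a_3)$&$8,7,56,24$&$(D_7(a_1))_2$&$45,13,2456,78$\\
$E_6(a_3)$&$1,34,56,24$&$E_8(a_4)$&$78,56,24,13$&$(D_5A_2)_2$&$23456,78,13456,23445$\\
$E_8(a_1)$&$5,6,7,8$&$E_8(a_5)$&$67,245,13,456$&&
\end{tabular}
\medskip
\caption{Bases of type $A_4$. Here $ij\dots$ stands for $\alpha_i+\alpha_j+\cdots$.}\label{t:chains}
\end{table}

We also need some standard branching rules. Let $W_i$ be a $3$-dimensional irreducible module for the $i$th factor of a subsystem of type $aA_2$, and let $S$ be the space of symmetric tensors in $W_2\otimes W_2$. The complement to the Lie algebra of the subsystem subgroup is $M_0\oplus M_0'$, where $M_0'$ is obtained from $M_0$ by replacing each $W_i$ by its dual, and
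\begin{equation}\label{eq:branch}
M_0=W_1\ \ (A_2\subset G_2),\qquad W_1\otimes S\ \ (A_2\tilde A_2\subset F_4),\qquad W_1\otimes W_2\otimes W_3\ \ (3A_2\subset E_6).
\end{equation}
In $F_4$ each of the two summands is generated by a highest long root vector, which is why the Weyl module $S$ appears. For $4A_2\subset E_8$ the complement is a sum of eight modules, each a tensor product of $3$-dimensional modules for three of the factors.

\begin{lemma}\label{l:sd}
Let $G$ be simple and let $e\in\N$ be strongly distinguished.
\begin{enumerate}
\item In types $A_n$ and $B_n$, $e$ is regular.
\item In type $D_n$, $e$ has two Jordan blocks of size $n$ on the natural module, and $\ov{G\cdot e}$ contains a regular nilpotent element of a subsystem of type $A_{n-1}$.
\item In types $E_6$ and $E_8$, $\ov{G\cdot e}$ contains a regular nilpotent element of a subsystem of type $A_4$.
\item In type $F_4$, $e$ is eminent or lies in a subsystem subalgebra of type $C_4$.
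\item In type $G_2$, $e$ is regular in $\g$ or in the long root subalgebra of type $A_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $e$ lies in the subalgebra of a closed subsystem $\Psi$. A non-zero homomorphism $\Z\Phi/\Z\Psi\to\mathbb F_2$ would give a non-zero toral element of $\g_\rad$ centralising $e$. So $\Z\Phi/\Z\Psi$ is finite of odd order. In particular $e$ lies in no proper Levi subalgebra. This deals with type $A_n$ and with (v).

In types $B_n$ and $D_n$, the projection onto a proper non-degenerate $e$-stable subspace of even dimension in the natural module would be a non-central toral element commuting with $e$. So in the classification of \cite{Hes79}, recalled in \cite[\S2.3]{KST}, the natural module is $D(n+1)$ or $W_l(n)$ respectively. The first is the regular orbit. The second is represented by $e_{\alpha_1}+\dots+e_{\alpha_{n-1}}+e_\beta$, where $\beta$ involves $\alpha_n$ \cite[Table~1]{KST}, and \eqref{eq:degen} applies.

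Next we claim that a regular nilpotent element $e$ of $3A_2\subset E_6$ or of $A_2\tilde A_2\subset F_4$ is not strongly distinguished. Give each $W_i$ a basis $v_1,v_2,v_3$ of weight vectors on which $e$ acts by the same Jordan block, and put
\[y=\sum_{\sigma\in S_3}v_{\sigma1}\otimes v_{\sigma2}\otimes v_{\sigma3}\in M_0.\]
Since $e$ has trace zero on $W_i$, we have $[e,y]=0$. In $E_6$, the inner product of the roots indexed by $\sigma$ and $\tau$ is $|\{i\mid\sigma i=\tau i\}|-1$. So the support of $y$ consists of two mutually orthogonal sets of three roots, each with sum zero. In $F_4$ the support consists of three short roots with sum zero. Thus $y$ lies in $\sl_3\oplus\sl_3$ or $\sl_3$, and its components are monomial matrices belonging to $3$-cycles. So $y$ is semisimple and non-central, which proves the claim. The same $y$ rules out the regular element of $4A_2\subset E_6A_2\subset E_8$.

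The maximal subsystems of $F_4$ are $B_4$, $C_4$ and $A_2\tilde A_2$, and $B_4$ has index $2$. This gives (iv). For (iii), choose a minimal $\Psi$ whose subalgebra contains a conjugate of $e$. By the above, $\Psi$ has type $E_6$, $E_8$, $A_8$, $2A_4$ or $E_6A_2$. By minimality, the components of $e$ are regular in the factors of type $A$ and eminent in the others. Now apply \eqref{eq:degen} and Table~\ref{t:chains}.
\end{proof}

\section{Solving $[e,[e,f]]=e$}
In this section we work under the following assumptions.
\begin{center}\framebox{$G$ is simple and simply connected, $e\in\N$ is strongly distinguished and $D=\ad e$.}\end{center}

\begin{theorem}\label{thm:sd}
The element $e$ satisfies $(*)$ if and only if one of the following holds:
\begin{enumerate}
\item $G$ is of type $A_n$ with $n\not\equiv1\pmod4$;
\item $G$ is of type $B_n$ with $n\equiv0,3\pmod4$;
\item $G$ is of type $D_n$ with $n\not\equiv2\pmod4$;
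\item $G$ is of type $G_2$, $E_6$ or $E_8$;
\item $G$ is of type $F_4$ and $e$ has label $F_4$ or $F_4(a_2)$.
\end{enumerate}
In all these cases $\ker D\subseteq\im D$.
\end{theorem}

Suppose first that $G$ is simply laced, with root lattice $\Lambda$, and let $q$ be the quadratic form on $\Lambda$ taking the value $1$ on roots. Extend it to $Y=\Lambda\oplus\operatorname{Hom}(\Lambda,\Z)$ by $q(\mu,\xi)=q(\mu)+\xi(\mu)$. The polar form is unimodular and identifies $Y$ with its dual, so $(Y,\Phi,Y,\Phi)$ is a root datum. Let $\hat G$ be the corresponding reductive group. Its derived subgroup is $G$, because $\Lambda$ is a direct summand of $Y$. In type $G_2$ take $\hat G=G$ and let $q$ be the form on the coroot lattice $Y$ with values $1$ and $3$ on coroots; its discriminant is $3$. In either case define a quadratic form on $\hat\g=\Lie(\hat G)$ by
\[Q\Big(t+\sum_\alpha a_\alpha e_\alpha\Big)=q(t)+\sum_{\alpha>0}a_\alpha a_{-\alpha}\qquad(t\in Y\otimes\k).\]
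This is the reduction modulo $2$ of an invariant form over $\Z$, which extends the reduced Killing form of \cite{GN04}. So $Q$ is $\hat G$-invariant, and its polar form $B$ is non-degenerate. Note that $[\hat\g,\hat\g]\subseteq\g$. The kernel $\hat\z$ of $\hat\g\to\g_\rad$ is orthogonal to $\g$, since $B(h_\alpha,t)=\mathrm d\alpha(t)$.

\begin{lemma}\label{l:Q}
For $y,w\in\hat\g$ we have $Q(y^{[2]})=Q(y)^2$ and
\begin{equation}\label{eq:Q}B(y,w)^2=Q([y,w])+B(y^{[2]},w^{[2]}).\end{equation}
In particular, if $y$ and $w$ commute then $B(y,w)^{2^r}=B(y^{[2^r]},w^{[2^r]})$ for all $r$.
\end{lemma}
\begin{proof}
After conjugation, $y$ lies in the standard Borel subalgebra. If $t$ is its component in $Y\otimes\k$, then that of $y^{[2]}$ is $t^{[2]}$. As $q$ is defined over $\mathbb F_2$, we get $Q(y^{[2]})=q(t^{[2]})=q(t)^2=Q(y)^2$. Now apply this to $y+cw$ for $c\in\k$. Use $(y+cw)^{[2]}=y^{[2]}+c[y,w]+c^2w^{[2]}$ and compare coefficients of $c^2$.
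\end{proof}

\begin{lemma}
Theorem~\ref{thm:sd} holds when $G$ is simply laced or of type $G_2$.
\end{lemma}
\begin{proof}
Let $D$ act on $\hat\g$, where it is self-adjoint. By Lemma~\ref{l:ids}(i), $e$ satisfies $(*)$ in $\g$ if and only if it does in $\hat\g$, that is, if and only if $e\perp\ker D^2$. If $v\in\ker D^2$, then the nilpotent element $e^{[2]}$ commutes with $v^{[2]}$. So these two are orthogonal by Lemma~\ref{l:Q}, and \eqref{eq:Q} becomes $B(e,v)^2=Q(Dv)$. Hence $(*)$ holds if and only if $Q$ vanishes on
\[R=\hat\g_e\cap[e,\hat\g]\subseteq\g_e.\]

As $e$ is strongly distinguished, each $w\in\hat\g_e$ has $w^{[2^r]}\in\hat\z$ for large $r$. For $z\in\z$ we get $B(z,w)^{2^r}=B(z^{[2^r]},w^{[2^r]})=0$. Thus $\z\subseteq\hat\g_e^\perp=[e,\hat\g]$, and so $\z\subseteq R\subseteq\g_e$. Each element of $\g_e$ has a $[2]$-power in $\z$. So by Lemma~\ref{l:Q}, if $Q$ vanishes on one of $\z$, $R$, $\g_e$, then it vanishes on all three. We conclude that
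\[e\text{ satisfies }(*)\quad\Longleftrightarrow\quad Q(\z)=0.\]

The form $Q$ is additive on $\z$. In type $A_n$ with $n$ odd, $\z$ is spanned by $h_1+h_3+\dots+h_n$, with value $(n+1)/2$. In type $D_n$ it is spanned by $h_{n-1}+h_n$, with value $0$, together with $h_1+h_3+\dots+h_{n-1}$ when $n$ is even, with value $n/2$. In type $E_7$ it is spanned by $h_2+h_5+h_7$, with value $1$. Otherwise $\z=0$. This gives the list.

Suppose $(*)$ holds, and take $y\in\g_e$ and $w\in\hat\g_e$. Then $[y,w]\in\g_e$, so $Q([y,w])=0$. Iterating \eqref{eq:Q} gives $B(y,w)^{2^r}=B(y^{[2^r]},w^{[2^r]})$, which is zero for large $r$ since $\g\perp\hat\z$. Thus $y\in[e,\hat\g]$, and Lemma~\ref{l:ids}(iv) shows that $y\in[e,\g]$.
\end{proof}

\begin{lemma}
Theorem~\ref{thm:sd} holds when $G$ is of type $C_n$.
\end{lemma}
\begin{proof}
Suppose $e$ satisfies $(*)$. Then $e\in[\g,\g]$, which implies $(ev,v)=0$ for all $v$ in the natural module $V$. Hence $(e^iv,v)=0$ for all $i$, and every cyclic $\k[e]$-submodule is totally isotropic. Let $m$ be the size of the largest Jordan block and choose $v,w$ with $(e^{m-1}v,w)\ne0$. Then $\k[e]v\oplus\k[e]w$ is non-degenerate. By induction, $V$ is a sum of two $e$-stable Lagrangians. So $e$ lies in a proper Levi subalgebra, a contradiction.
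\end{proof}

In the remaining types we use a grading $\g=\bigoplus\g(j)$ with $e\in\g(1)$. Suppose that $h=Df$ acts on each $\g(j)$ as the scalar $j$. Then $e$ satisfies $(*)$, and by Lemma~\ref{l:ids}(ii) the elements of $\ker D$ of odd degree lie in $\im D$. To obtain $\ker D\subseteq\im D$ it is then enough to check that
\begin{equation}\label{eq:even}\text{for each even $j$, either $D\g(j-1)=\g(j)$ or $D$ is injective on $\g(j)$.}\end{equation}

\begin{lemma}
Theorem~\ref{thm:sd} holds when $G$ is of type $B_n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:sd} we may take $e=\sum e_{\alpha_i}$. Grade $\g$ by height. We have $D\g(-1)=\t$, so $(*)$ holds if and only if some $h=\sum c_ih_i$ has $\mathrm d\alpha_j(h)=1$ for all $j$. As $\alpha_n^\vee$ pairs evenly with all roots, we may take $c_n=0$. The equations then read $c_{j-1}+c_{j+1}=1$ for $1\le j\le n$, with $c_0=c_n=c_{n+1}=0$. They are soluble exactly when the even member of $\{n,n+1\}$ is divisible by $4$.

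To check \eqref{eq:even}, put $\epsilon_{n+1}=0$. The positive root vectors are $x_{ij}=e_{\epsilon_i-\epsilon_j}$ for $i<j\le n+1$ and $y_{ij}=e_{\epsilon_i+\epsilon_j}$ for $i<j\le n$. The negative ones are $x'_{ij}=e_{\epsilon_j-\epsilon_i}$ for $i<j\le n$ and $y'_{ij}=e_{-\epsilon_i-\epsilon_j}$ for $i<j\le n+1$. Read symbols outside these ranges as zero. In even degree we have $j-i\ge2$, and then
\begin{align*}
Dx_{i+1,j}&=x_{ij}+x_{i+1,j+1},&Dy_{i+1,j}&=y_{ij}+y_{i+1,j-1},\\
Dx'_{ij}&=x'_{i+1,j}+x'_{i,j-1},&Dy'_{ij}&=y'_{i+1,j}+y'_{i,j+1}.
\end{align*}
By descending induction on $i$, the first line gives surjectivity in positive even degrees. The second gives injectivity in negative even degrees, on considering the largest $i$ which occurs.
\end{proof}

\begin{lemma}
Theorem~\ref{thm:sd} holds when $G$ is of type $F_4$.
\end{lemma}
\begin{proof}
We go through the cases of Lemma~\ref{l:sd}(iv). Put $E=e^{[2]}$, so that $D^2=\ad E$, and let $\ii$ be the $26$-dimensional ideal generated by the short root vectors.

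Suppose $e$ is a combination of positive root vectors of $C_4$. No two long roots of $C_4$ add up to a root, so $E\in\ii$. Then $(*)$ forces $e\in\ii$, whence $\dim C_G(e)\ge26$. A unipotent subgroup of $G$ has dimension at most $24$, so $C_G(e)$ contains a non-trivial torus, a contradiction.

For $(C_3)_2$ we have $E=e_{1111}+e_{0121}+e_{1342}$. For any $w\in\g$, the coefficients of $e_{0120}$ and $e_{-0111}$ in $[E,w]$ both equal the coefficient of $e_{-1222}$ in $w$. For $(\tilde A_2A_1)_2$ we have $E=e_{1232}+e_{1342}$, and the coefficients of $e_{1220}$ and $e_{1110}$ in $[E,w]$ both equal that of $e_{-0122}$ in $w$. In each case the two coefficients are different in $e$, so $(*)$ fails.

For $e=\sum e_{\alpha_i}$, grade by height and take $f=e_{-\alpha_1}+e_{-\alpha_2}+e_{-\alpha_3}$. For $F_4(a_2)$, give the root $a_1a_2a_3a_4$ degree $a_2+a_4$ and take $f=e_{-1100}+e_{-0120}$. Then $h=Df$ is $h_1+h_2+h_3$ or $h_1+h_3$ respectively, and it acts as the degree. Table~\ref{t:F4} verifies \eqref{eq:even}. For $j=0$ we use in addition that $D\g(-1)=\t$ in the first case, and that $D$ maps $\t$ isomorphically onto $\langle e_{0001},e_{0011},e_{1100},e_{0120}\rangle$ in the second.
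\end{proof}

\begin{table}[ht]\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
$e$&$j$&values of $D$ on $\g(j-1)$ for $j>0$, and on $\g(j)$ for $j\le0$\\\hline
$F_4$&$2$&$1000\mapsto1100$,\quad $0100\mapsto1100+0110$,\quad $0001\mapsto0011$\\
&$4$&$1110\mapsto1111$,\quad $0111\mapsto1111+0121$,\quad $0120\mapsto1120+0121$\\
&$6,8,10$&$1220\mapsto1221$,\quad $0122\mapsto1122$,\quad $1222\mapsto1232$,\quad $1242\mapsto1342$\\
&$-2$&$\ov{1100}\mapsto\ov{1000}+\ov{0100}$,\quad $\ov{0110}\mapsto\ov{0010}$,\quad $\ov{0011}\mapsto\ov{0010}+\ov{0001}$\\
&$-4$&$\ov{1120}\mapsto\ov{0120}+\ov{1110}$,\quad $\ov{1111}\mapsto\ov{0111}+\ov{1110}$,\quad $\ov{0121}\mapsto\ov{0111}$\\
&$-6,-8,-10$&$\ov{1221}\mapsto\ov{1121}$,\quad $\ov{1122}\mapsto\ov{0122}+\ov{1121}$,\quad $\ov{1232}\mapsto\ov{1231}$,\quad $\ov{1342}\mapsto\ov{1242}$\\\hline
$F_4(a_2)$&$2$&$0001\mapsto0121$,\quad $0011\mapsto1111$,\quad $0100\mapsto0111$,\\
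&&$1120\mapsto1121$,\quad $1100\mapsto1111+1220$\\
&$4$&$0122\mapsto1222$,\quad $1221\mapsto1232$,\quad $1122\mapsto1242$\\
&$0$&$1000\mapsto1120$,\quad $\ov{1000}\mapsto0100$,\\
&&$0010\mapsto1110+0011$,\quad $\ov{0010}\mapsto0110+0001$\\
&$-2$&$\ov{1220}\mapsto\ov{0120}+\ov{1100}$,\quad $\ov{0111}\mapsto\ov{0110}$,\quad $\ov{1121}\mapsto\ov{1110}$,\\
&&$\ov{1111}\mapsto\ov{0011}+\ov{1110}$,\quad $\ov{0121}\mapsto\ov{0001}+\ov{0110}$\\
&$-4$&$\ov{1222}\mapsto\ov{0122}+\ov{1221}$,\quad $\ov{1232}\mapsto\ov{1231}+\ov{1221}$,\quad $\ov{1242}\mapsto\ov{1122}+\ov{1231}$
\end{tabular}
\medskip
\caption{Condition \eqref{eq:even} in $F_4$. We write $\alpha$ for $e_\alpha$ and $\ov\alpha$ for $e_{-\alpha}$.}\label{t:F4}
\end{table}

\section{Extending arbitrary elements to $\s$-triples}
Now $G$ is again any connected reductive group.

\begin{theorem}\label{thm:exist}
Let $G$ be defined over an arbitrary field $K$ of characteristic $2$, and let $x\in\g$. There is an $\s$-triple $(x,h,f)$ over $K$ if and only if $x\in(\ad x)^2\g$. The element $h$ may then be chosen semisimple.
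\end{theorem}

\begin{theorem}\label{thm:crit}
Let $K=\k$ and $x\in\g$. Let $L$ be any closed subsystem subgroup such that $x$ is strongly distinguished in $\l$. Then $x$ extends to an $\s$-triple in $\g$ if and only if:
\begin{enumerate}
\item $L$ has no simple factor of type $A_{4m+1}$, $B_{4m+1}$, $B_{4m+2}$, $C_m$, $D_{4m+2}$ or $E_7$;
\item in each factor of $\l_\rad$ of type $F_4$, the component of $x$ has label $F_4$ or $F_4(a_2)$; and
\item $x\in[\l,\l]$.
\end{enumerate}
If $x$ is nilpotent, then \emph{(iii)} follows from \emph{(i)} and \emph{(ii)}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Suppose $x$ satisfies $(*)$. By Lemmas~\ref{l:reduce} and \ref{l:isog}(i), we may replace $G$ by $L_\rsc$ and $x$ by a preimage. So we assume that $G$ is semisimple and simply connected and that $x$ is strongly distinguished. Over $\k$ we have $x=z+e$ with $z\in\z$ and $e$ nilpotent. By Lemma~\ref{l:isog}(ii), $e$ satisfies $(*)$. Applying Theorem~\ref{thm:sd} to each simple factor, we find that $D=\ad x=\ad e$ has $\ker D\subseteq\im D$. This holds over $K$ as well.

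Write $x=D^2f_0$ and $h_0=Df_0$. For large $r$ the element $h=h_0^{[2^r]}$ is semisimple, and $[h,x]=x=[h_0,x]$. So $h-h_0\in\ker D\subseteq\im D$, and $h=Df_1$ for some $f_1\in\g$. Let $f$ be the first component of $f_1$ in the decomposition $\g=\ker(\ad h-1)\oplus\im(\ad h-1)$. Since $D$ shifts the eigenvalues of $\ad h$ by $1$, we have $Df=h$. Thus $(x,h,f)$ is a triple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
By Theorem~\ref{thm:exist}, we have to decide when $x$ satisfies $(*)$ in $\l$. If it does, then (iii) is clear, and (i) and (ii) follow from Lemma~\ref{l:isog} and Theorem~\ref{thm:sd}.

Conversely, assume (i) and (ii), and that $x$ is nilpotent or lies in $[\l,\l]$. Then $x$ has a preimage $z+e\in\l_\rsc$ with $z$ central and $e$ nilpotent. Put $D=\ad e$. Theorem~\ref{thm:sd} gives $e\in\im D^2$ and $z\in\im D$. By Lemma~\ref{l:ids}(iii), $z\in\im D^2$. So $z+e$ satisfies $(*)$, and hence so does $x$.
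\end{proof}

For example, in $\mathrm{GL}_n$ one takes for $L$ the Levi subgroup given by the Jordan blocks of $x$. So a matrix extends to a triple exactly when each of its Jordan blocks either has size divisible by $4$, or is nilpotent of odd size.

\begin{remark}
By Theorem~\ref{thm:crit}, the orbit $D_4(a_1)+A_2$ of $E_8$ meets a copy of $\s$. This label should be added to the list in Theorem~4.1(ix) of the arXiv version of \cite{ST24}. One can also see this by applying parts (i) and (iv) of that theorem to the two factors of the Levi subalgebra.
\end{remark}

\begin{remark}\label{rem:counter}
Let $E_{ij}$ denote matrix units. For each $t\in\k$ the matrices
\begin{equation}\label{eq:sl4}
e=E_{12}+E_{23},\qquad h=E_{11}+E_{33},\qquad f_t=E_{21}+E_{32}+E_{43}+tE_{14}
\end{equation}
form a triple in $\sl_4$, with $f_t^4=tI$. Take $f=f_1$, let $b_1,\dots,b_4$ be the standard basis of $\k^4$, and consider $x=e+b_3$ in $\s\ltimes\k^4$. Then $(\ad x)^2f=x$. If there were a triple through $x$, then after subtracting a multiple of $x$ its third member would be $f+v$ with $v\in\k^4$. The relation $[[x,f+v],f+v]=f+v$ reads $(ef+1)v=b_1$, which is impossible as $ef=E_{11}+E_{22}$. So $(*)$ does not suffice in an arbitrary Lie algebra.
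\end{remark}

\section{Uniqueness of $\s$-triples}
For the rest of the paper we assume:
\begin{center}\framebox{$G$ is simple and $K=\k$.}\end{center}
We say that $e\in\N$ has \emph{type $aA_2$} if it is regular in a Levi subalgebra whose simple factors are $a\geq0$ copies of $A_2$, long or short. In $G_2$ we also say that the regular nilpotent elements of the long root subalgebra $A_2$ have type $A_2$.

\begin{theorem}\label{thm:unique}
Suppose $0\ne x\in\g$ extends to an $\s$-triple. The triples through $x$ form a single $C_G(x)$-orbit in the following cases:
\begin{enumerate}
\item $G$ is of type $A_{3a-1}$ or $C_{3a}$, and $x$ has type $aA_2$;
\item $G$ is of type $F_4$ and $x$ has label $\tilde A_2$;
\item $G$ is of type $E_6$ and $x$ has label $2A_2$.
\end{enumerate}
In every other case the overalgebras of $x$ fall into infinitely many classes under $C_G(x)$, and into at least two classes under $G$.
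\end{theorem}

Following \cite{GPST}, call $\X\subseteq\N$ \emph{monogamous} if, for each $e\in\X$, all triples $(e,h,f)$ with $f\in\X$ are conjugate under $C_G(e)$. A subalgebra is \emph{$G$-completely reducible} if, whenever it lies in a parabolic subalgebra, it lies in a Levi factor of that subalgebra \cite{McN07}. An \emph{$A_3$-element} is a regular nilpotent element of the subalgebra of a closed subsystem of type $A_3$. If $G$ is not of type $G_2$, put
\[\V=\{x\in\N\mid\ov{G\cdot x}\text{ contains no $A_3$-element}\}.\]
In type $G_2$, let $\V$ be the set of non-regular nilpotent elements. In either case $\V$ is a finite union of orbit closures.

\begin{theorem}\label{thm:monog}
Let $\X\subseteq\N$ be closed and $G$-stable. Then $\X$ is monogamous if and only if $\X\subseteq\V$. If $G$ is not of type $G_2$, this holds if and only if every triple $(e,h,f)$ with $e,f\in\X$ spans a $G$-completely reducible subalgebra. The map $(e,h,f)\mapsto e$ induces a bijection from the $G$-classes of triples with $e,f\in\V$ to the orbits of type $aA_2$, $a\ge0$.
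\end{theorem}

By Lemma~\ref{l:isog} and Theorem~\ref{thm:exist}, we may take $G$ simply connected when proving non-uniqueness for a nilpotent element. A closed subsystem of type $A_3$ is either a Levi subsystem, or the set of long roots in a Levi subsystem of type $B_3$, which has the same coroot lattice. So if $G$ is simply connected, the subgroup generated by its root subgroups is $\SL_4$.

\subsection{Elements of type $aA_2$}
Let $\Psi$ be a subsystem of type $aA_2$ as above, with base $\Delta$ and subgroup $L\supseteq T$. The \emph{standard triple} is
\[e=\sum_{\alpha\in\Delta}e_\alpha,\qquad h=\sum_{\alpha\in\Delta}h_\alpha,\qquad f=\sum_{\alpha\in\Delta}e_{-\alpha}.\]
Grade $\g$ by the cocharacter $\lambda=\sum_{\alpha\in\Delta}\alpha^\vee$. Then $e\in\g(1)$, $f\in\g(-1)$ and $h$ acts as the degree. Each $W_i$ and each $W_i^*$ is isomorphic, as a graded module for the triple, to $W=\langle v_{-1},v_0,v_1\rangle$, on which $e$ raises and $f$ lowers the index.

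The algebra $\g$ is the direct sum of the centre of $\l$, of $a$ copies of $\sl_3$, and of one summand for each non-trivial coset of $\Z\Psi$ which contains roots. Each summand is trivial, or isomorphic to $W$, or a graded submodule of $W\otimes W$ containing $v_1\otimes v_1$. In classical types this is read off from the natural module. In exceptional types it follows from \S\ref{ss:orbits}, since $a\le2$ and $E_7$ is a Levi subsystem of $E_8$.

Let $M\subseteq\g_e(1)$ be spanned by the highest root vectors of the summands isomorphic to $W$.

\begin{lemma}\label{l:normal}
Every triple through $e$ is $C_G(e)$-conjugate to $(e,h,f+z)$ for some $z\in M$. Each $(e,h,f+z)$ is a triple, and is $C_G(e)$-conjugate to $(e,h,f+z+te)$ for all $t\in\k$.
\end{lemma}
\begin{proof}
We adapt Kostant's argument. On $W\otimes W$, the square of the action of $e$ is $e^2\otimes1+1\otimes e^2$, which is injective in negative degrees. The kernel of $e$ in degree $1$ is spanned by $v_1\otimes v_0+v_0\otimes v_1=f(v_1\otimes v_1)$. Hence $\g(j)=0$ for $|j|>2$, the map $\ad f$ is injective on $\g(2)$, and
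\[\ker(\ad e)^2\subseteq\g(0)\oplus\g(1)\oplus\g(2),\qquad\g_e(1)=M\oplus[f,\g(2)].\]

Let $(e,h',f')$ be a triple. Then $f'-f\in\ker(\ad e)^2$, so $f'=f+z_0+z_1+z_2$ with $z_j\in\g(j)$. Also $h'=h+w+y$ with $w\in\g_e(1)$ and $y\in\g(2)$. Write $w=\sum c_\gamma e_\gamma$ and let $u=\prod x_\gamma(c_\gamma)$ be the corresponding product of root elements. Then $u\cdot e=e+[w,e]=e$ and $u\cdot h'\in h+\g(2)$. So we may assume $w=0$. The equation $[h',f']=f'$ now reads
\[f+z_1+[y,f]+[y,z_0]=f+z_0+z_1+z_2.\]
Degree $0$ gives $z_0=0$. Degree $1$ gives $[y,f]=0$, so $y=0$. Degree $2$ gives $z_2=0$. Thus $h'=h$ and $f'\in f+\g_e(1)$, and conversely each such $f'$ gives a triple.

Finally, the root subgroups of degree $2$ fix $e$ and $h$, and they translate $f'$ by arbitrary elements of $[f,\g(2)]$. This space contains $e=[f,e^{[2]}]$.
\end{proof}

\begin{lemma}\label{l:V}
For $z\in M$, we have $f+z\in\V$ if and only if $z=0$.
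\end{lemma}
\begin{proof}
Note that $t\,\lambda(t)\cdot(f+z)=f+t^2z$. So if $f+z$ is nilpotent, its orbit contains $f+tz$ for all $t\ne0$.

Suppose first that $G$ is not of type $G_2$. We may assume that it is simply connected. The set $\{x\mid(\ad x)^3\g\subseteq\N\}$ is closed and $G$-stable. It contains $e$, as $(\ad e)^3\g\subseteq\g(1)\oplus\g(2)$. It contains no $A_3$-element, as $(\ad J)^3E_{41}=I$ for the Jordan block $J\in\sl_4$. So $e$ and its conjugate $f$ lie in $\V$.

Now let $z=\sum c_\delta e_\delta\ne0$, and suppose $f+z$ is nilpotent. The roots $\delta$ in the support of $z$ are distinct in the torsion-free group $\Z\Phi/\Z\Psi$. So there is a cocharacter $\mu$ of $Z(L)^\circ$ taking distinct values on them; let the least value be taken at $\gamma$. The orbit of $f+z$ contains $f+\sum c_\delta t^{2\langle\delta-\gamma,\mu\rangle}e_\delta$ for $t\neq0$, so its closure contains $f+c_\gamma e_\gamma$. The root $\gamma$ pairs to $1$ with one simple coroot of $\Psi$ and to $0$ with the rest, and $\gamma+\alpha\notin\Phi$ for $\alpha\in\Delta$. Therefore
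\begin{equation}\label{eq:base}
-\Delta\cup\{\gamma\}\text{ is a base of a closed subsystem of type }A_3+(a-1)A_2\text{ or }B_3+(a-1)A_2.
\end{equation}
The regular nilpotent orbit of $B_3$ has $A_3$-elements in its closure. So \eqref{eq:degen} shows that $f+z\notin\V$.

Suppose $G$ is of type $G_2$. By Theorem~\ref{thm:crit} and Lemma~\ref{l:sd}(v), a non-zero element which extends to a triple is nilpotent, and is regular or of type $A_2$. This applies to $f+z$, because $(f+z,h,e)$ is a triple. By \eqref{eq:branch}, $\dim\g_f=4$. The proof of Lemma~\ref{l:normal} exhibits a unipotent subgroup of $C_G(e)$ of dimension $\dim\g_e(1)+\dim\g(2)=4$. So $f$ is not regular, and the tangent space to its orbit is $[f,\g]$. If $f+z$ were conjugate to $f$, the line $f+\k z$ would lie in this orbit, giving $z\in M\cap[f,\g]=0$. So $f+z$ is regular for $z\ne0$.
\end{proof}

\begin{lemma}\label{l:tame}
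Theorem~\ref{thm:unique} holds when $x$ has type $aA_2$, and whenever $G$ is of type $G_2$.
\end{lemma}
\begin{proof}
We first check that $M=0$ exactly in cases (i)--(iii). In types $A_n$ and $C_n$, a summand $W$ occurs if and only if $\Psi$ has a non-zero trivial summand on the natural module. In types $B_n$ and $D_n$, the summand $\bigwedge^2W_1$ always occurs. For $G_2$, $F_4$ and $E_6$ use \eqref{eq:branch}. In $E_7$ and $E_8$ we may take $\Delta=\{\alpha_5,\alpha_6\}$ or $\{\alpha_1,\alpha_3,\alpha_5,\alpha_6\}$, and the coset of $\alpha_7$ gives a summand $W$. When $M=0$, Lemma~\ref{l:normal} gives uniqueness.

Let $M\ne0$ and write $\s_z=\langle e,h,f+z\rangle$. By Lemmas~\ref{l:normal} and \ref{l:V}, the plane of $\ad$-nilpotent elements of $\s_z$ lies in $\V$ if and only if $z=0$. So there are at least two $G$-classes of overalgebras.

Suppose $G$ is simply connected and not of type $G_2$. By \eqref{eq:base}, one of the factors $\sl_3$ lies in a subalgebra $\sl_4$ commuting with the other factors. Replace the component of the standard triple in that factor by \eqref{eq:sl4}. We get triples through $e$ whose third members have $[4]$th power $tI$, and these powers lie in infinitely many $G$-orbits. By Lemma~\ref{l:normal}, all the triples through $e$ in one overalgebra are conjugate. So there are infinitely many $C_G(e)$-classes of overalgebras.

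Suppose $G$ is of type $G_2$, so that $\dim M=2$. For $z\neq0$, the algebra $\s_z$ is an overalgebra both of $e$ and of the regular element $f+z$. So it suffices to show that the $\s_z$ lie in infinitely many $G$-classes. Suppose $g\cdot\s_z=\s_{z'}$ with $z,z'\ne0$. Then $g$ fixes $h$. It also preserves $\k e$, which is the set of non-regular elements in each plane. Multiplying $g$ by some $\lambda(t)$ rescales $z'$, so we may assume that $g$ lies in $H=C_G(e)\cap C_G(h)$. Now $\g_e\cap\g_h=\g(2)$, so $H^\circ$ is the root subgroup of degree $2$, and this stabilises $\s_z$. Hence the $H$-orbit of $\s_z$ is finite. So each $G$-class accounts for only finitely many lines of $M$.
\end{proof}

\subsection{The remaining elements}
We now assume that $G$ is not of type $G_2$ and that $x\neq0$ extends to a triple. Choose $L$ as in Lemma~\ref{l:reduce}.

\begin{lemma}\label{l:big}
Suppose $x$ is nilpotent and not of type $aA_2$. Then $x\notin\V$. If moreover $x^{[4]}=0$, then $L$ has a factor of type $A_3$, $B_3$ or $D_4$.
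\end{lemma}
\begin{proof}
Suppose that all factors of $L$ have type $A_2$. A root $\gamma$ in the rational span of $\Psi$ is a weight of $\Psi$, so $3\gamma\in\Z\Psi$ and hence $\gamma\in\Psi$. Then $L$ is a Levi subgroup and $x$ has type $aA_2$, by Lemma~\ref{l:sd}(i).

So by Theorem~\ref{thm:crit}, $L$ has a factor of rank at least $3$ and of type $A$, $B$, $D$, $E_6$, $E_8$ or $F_4$. The component $x'$ of $x$ in this factor lies in $\ov{L\cdot x}$. By Lemma~\ref{l:sd}, the closure of its orbit contains an $A_3$-element. For $F_4(a_2)$ we use \eqref{eq:degen} and the fact that $1100$, $0120$, $0001$ form a base of type $B_3$.

Lemma~\ref{l:sd} also gives $x'^{[4]}\ne0$ in types $E_6$ and $E_8$, and in the classical types other than $A_3$, $B_3$ and $D_4$. For the labels $F_4$ and $F_4(a_2)$, we find that $x'^{[4]}$ is $e_{1111}+e_{0121}$ and $e_{1232}$ respectively.
\end{proof}

\begin{lemma}
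Theorem~\ref{thm:unique} holds when $x$ is not of type $aA_2$.
\end{lemma}
\begin{proof}
By the proof of Theorem~\ref{thm:exist}, there is a triple $(\tilde x,h,f)$ in $\l_\rsc$ such that $\tilde x$ maps to $x$, the element $h$ is semisimple, and $D=\ad\tilde x$ has $\ker D\subseteq\im D$. Let $y$ be either $\tilde x^{[4]}$ or a central element of $\l_\rsc$. Then $y$ commutes with $\tilde x$, $f$ and $h$; note that $D^4f=0$. So $y=Dw$ for some $w$, which we may take in the $1$-eigenspace of $\ad h$. Also $[y,w]=0$, because $D^4w=D^3y=0$. It follows that
\[(\tilde x,\ h+ty,\ f+tw)\]
is a triple for every $t\in\k$. We pass to the images in $\g$. Recall that an overalgebra determines the middle member $h+ty$ of its triples.

If the image of $y$ is not nilpotent, then the elements $h+ty$ have infinitely many characteristic polynomials on a faithful $G$-module. So there are infinitely many $G$-classes of overalgebras. If $x$ is not nilpotent, this applies to $y=\tilde x^{[4]}$. If $x^{[4]}=0$, we may take $G$ simply connected, and $L$ has a factor $A_3$, $B_3$ or $D_4$ by Lemma~\ref{l:big}. This factor contains a subalgebra $\sl_4$ whose identity matrix is central in the factor and non-zero in $\g$, and we take that matrix for $y$.

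There remains the case that $x$ is nilpotent with $x^{[4]}\ne0$. Take $y=\tilde x^{[4]}$. Then the nilpotent part of $h+ty$ is $tx^{[4]}$, which is fixed by $C_G(x)$. So distinct values of $t$ give overalgebras which are not $C_G(x)$-conjugate. The overalgebra for $t=0$ is not even $G$-conjugate to the others.
\end{proof}

This completes the proof of Theorem~\ref{thm:unique}.

\begin{proof}[Proof of Theorem~\ref{thm:monog}]
Let $(e,h,f)$ be a triple with $e,f\in\V$. Then $e$ has type $aA_2$, by Lemma~\ref{l:big} or, for $G_2$, by the proof of Lemma~\ref{l:V}. By Lemmas~\ref{l:normal} and \ref{l:V}, the triple is conjugate under $C_G(e)$ to a standard one, and the standard triples do have $e,f\in\V$. This gives the bijection, and shows that $\V$ is monogamous.

Suppose $\X\not\subseteq\V$. If $G$ is of type $G_2$ then $\X=\N$, which is not monogamous by Lemma~\ref{l:V}. Otherwise $\X$ contains all nilpotent elements of some subalgebra of type $A_3$. Consider there the triple $(e,h,f_0)$ of \eqref{eq:sl4} and the standard triple $(e,h,f)$, where $f=E_{21}+E_{32}$. They are not conjugate, since $f\in\V$ and $f_0\notin\V$. So $\X$ is not monogamous.

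For complete reducibility we use two results of McNinch \cite[Theorem~1(1), Lemma~4]{McN07}. A subalgebra is $G$-completely reducible if and only if the $G$-orbit of an ordered basis is closed. For a subalgebra of a Levi subalgebra $\l$, this is equivalent to $L$-complete reducibility. Let $G$ not be of type $G_2$. A standard triple acts irreducibly on each $W_i$, so it lies in no proper parabolic subalgebra of $\l$ and spans a $G$-completely reducible subalgebra. On the other hand, a diagonal torus of $\SL_4$ degenerates $(e,h,f_0)$ to $(e,h,f)$. So the orbit of $(e,h,f_0)$ is not closed.
\end{proof}

\begin{remark}
Outside $\V$ one might still hope to single out a canonical class of triples through each element. This is impossible already for a regular nilpotent element $e\in\sl_4$. If $(e,h,f)$ is a triple and $h$ acts on $\ker e\subset\k^4$ as $\nu$, then it acts on $\k^4/\im e$ as $\nu+1$. So the $\s$-module $\k^4$ is never self-dual. The graph automorphism preserves the orbit of $e$, but fixes no $G$-class of triples whose first member lies in that orbit.
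\end{remark}

\end{document}
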